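\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cyl}{{\rm cyl}}
\newcommand{\euc}{{\rm euc}}
\newcommand{\fm}{\mathfrak m}

\title[Delaunay ends: the degenerate case]{Constant $Q$-curvature metrics with Delaunay ends: Arbitrary punctures and the degenerate case}
\author{Claude}
\date{Autonomous unpublished manuscript}
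\subjclass[2020]{53C18, 35J30, 35B09, 35B40}
\keywords{Paneitz operator, $Q$-curvature, Gluing, Isolated singularities, Conley index}

\begin{document}

\begin{abstract}
We attach Delaunay ends to a closed manifold of constant positive $Q$-curvature and dimension $n\geq5$ at arbitrary points, with independently prescribed small necksizes. Nothing is assumed about the Weyl tensor or the sign of the Paneitz operator, and nondegeneracy is weakened to the nonvanishing of a critical group. When the linearized operator has at most a one-dimensional kernel, this condition is also necessary. We then show that without such a condition even existence fails: in every dimension $n\geq5$ there is a nonspherical closed manifold of constant positive $Q$-curvature with an open subset in which no finite set of punctures is possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singular Yamabe problem has a fourth order counterpart, in which the scalar curvature is replaced by the $Q$-curvature. On a closed connected manifold $(M^n,g)$ with $n\geq5$, this curvature and the Paneitz operator are
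\begin{align*}
Q_g&=-\frac{\Delta_gR_g}{2(n-1)}+\frac{n^3-4n^2+16n-16}{8(n-1)^2(n-2)^2}R_g^2-\frac{2|{\rm Ric}_g|^2}{(n-2)^2},\\
P_gu&=\Delta_g^2u+\operatorname{div}_g\Big(\frac4{n-2}{\rm Ric}_g(\nabla u)-\frac{(n-2)^2+4}{2(n-1)(n-2)}R_g\nabla u\Big)+\frac{n-4}2Q_gu.
\end{align*}
Throughout the paper
\[
m=\frac{n-4}2,\qquad q=\frac{n+4}{n-4},\qquad c_n=\frac{n(n-4)(n^2-4)}{16},\qquad H_g(u)=P_gu-c_n|u|^{q-1}u.
\]
The metric $u^{4/(n-4)}g$ has the $Q$-curvature $n(n^2-4)/8$ of the unit sphere exactly when $H_g(u)=0$. Given a nonempty finite set $\Lambda\subset M$, we look for smooth positive solutions of
\begin{equation}\label{Q}\tag{$\mathcal Q$}
H_g(u)=0\ \text{ on }M\setminus\Lambda,\qquad \lim_{x\to p}u(x)=\infty\ \text{ for each }p\in\Lambda.
\end{equation}
A solution has a \emph{Delaunay end of necksize $\varepsilon$} at $p$ if $u=r^{-m}(v_\varepsilon(t_0-\log r)+O(r^\delta))$ for some $t_0\in\R$ and $\delta>0$. Here $r={\rm dist}_g(\cdot,p)$, and $v_\varepsilon$ is the periodic function with minimum $\varepsilon$ recalled in Section~\ref{sec:del}. Such an end is complete.

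On the round sphere one puncture is impossible, by C.-S. Lin \cite{Lin}, and solutions with several punctures were built in \cite{BR,ACRS,AWY}. Singular sets of positive dimension were treated by A. Hyder and Y. Sire \cite{HS}. For isolated singularities on a general manifold, the result we improve is due to J. H. Andrade, R. Caju, J. M. do \'O, J. Ratzkin and A. Silva Santos. A metric with $Q_g=n(n^2-4)/8$ is called \emph{nondegenerate} if $L_g=P_g-qc_n$ is invertible.

\begin{theoremletter}[\cite{ACORS}]\label{thA}
Let $Q_g=n(n^2-4)/8$ and let $g$ be nondegenerate. If $n\geq8$, assume that the Weyl tensor satisfies $\nabla^jW_g=0$ on $\Lambda$ for $0\le j\leq[(n-8)/2]$. Then \eqref{Q} has a one-parameter family of solutions with Delaunay ends which converges to $1$ locally uniformly on $M\setminus\Lambda$.
\end{theoremletter}

For the scalar curvature, where the theory goes back to R. Schoen \cite{Sc} and to R. Mazzeo and F. Pacard \cite{MP}, both hypotheses were recently removed by Z.-C. Han, Q. Jiang, H.-Y. Wang, J. Xiong and L. Zhang. Existence for two or more punctures was also proved by H. Chen and L. Ma \cite{CM}.

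\begin{theoremletter}[\cite{HJWXZ}]\label{thB}
If $(M,g)$ has positive Yamabe invariant and is not conformally a round sphere, then for every nonempty finite $\Lambda$ there are complete conformal metrics of constant positive scalar curvature on $M\setminus\Lambda$. They can be chosen with small necksizes in any fixed ratios, and they subconverge to a Yamabe minimizer.
\end{theoremletter}

It is natural to hope that both hypotheses of Theorem~\ref{thA} can be removed as well. We prove that the Weyl condition can, that nondegeneracy can be weakened to a topological condition, and that it cannot be dropped.

To state that condition, let
\[
J(g,u)=\int_M\Big(\frac12uP_gu-\frac{c_n}{q+1}|u|^{q+1}\Big)dv_g .
\]
Let $\cS\subset C^{4,\alpha}(M)$ be a nonempty compact set of positive solutions of $H_g(u)=0$. Assume that $J$ is constant on $\cS$ and that some neighborhood of $\cS$ contains no other solution. Put $u_{\max}=\max_{\cS}\|u\|_\infty$. Let $E$ be the sum of the eigenspaces of $P_g$ up to a level larger than $qc_n(2u_{\max})^{q-1}$, and let $\Pi$ be the $L^2$-projection onto $E$. On $\{0<u<2u_{\max}\}$ the functional $J$ is uniformly convex along $E^\perp$. So the implicit function theorem gives a real analytic map $\kappa\mapsto\phi_\kappa$, defined near $\Pi\cS$ in $E$, with $\phi_{\Pi u}=u$ for $u\in\cS$ and
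\begin{equation}\label{red}
\Pi\phi_\kappa=\kappa,\qquad H_g(\phi_\kappa)=\nabla f(\kappa)\in E,\qquad\text{where } f(\kappa)=J(g,\phi_\kappa).
\end{equation}

\begin{definition}
The set $\cS$ is \emph{essential} if, for some such $E$, the Conley index of $\Pi\cS$ under the flow of $-\nabla f$ has nonzero $\Z_2$-homology. A metric $g$ with $Q_g=n(n^2-4)/8$ is essential if $\{1\}$ is, that is, if $1$ is an isolated critical point of $J(g,\cdot)$ with a nonzero critical group.
\end{definition}

See \cite{Co,Ch} for these notions. Nondegenerate metrics, nondegenerate compact manifolds of solutions and compact sets of minimizers are essential (Proposition~\ref{examples}). Our first main result is the following.

\begin{theorem}\label{main1}
Let $(M^n,g)$ be closed with $n\geq5$, let $\cS$ be an essential set of solutions, and let $\Lambda=\{p_1,\dots,p_k\}$ be arbitrary. There is $\varepsilon_0>0$ such that for every $\varepsilon\in(0,\varepsilon_0)^k$ problem \eqref{Q} has a solution $u_\varepsilon$ with a Delaunay end of necksize $\varepsilon_i$ at each $p_i$. Moreover, $u_\varepsilon-\bar u_\varepsilon\to0$ in $C^\infty_{\rm loc}(M\setminus\Lambda)$ as $\varepsilon\to0$, for suitable $\bar u_\varepsilon\in\cS$.
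\end{theorem}

In particular, Theorem~\ref{thA} holds without the Weyl condition, and with $k$ free necksizes whose ratios need not stay bounded. No positivity of the Yamabe invariant, of $P_g$ or of its Green's function is used. For example, if ${\rm Ric}_g=-(n-1)g$, then $L_g=(\Delta_g+\frac{n^2-4}2)(\Delta_g-n)$, so the theorem applies whenever $(n^2-4)/2$ is not an eigenvalue of $-\Delta_g$. When positivity is available we obtain the analogue of Theorem~\ref{thB}.

\begin{corollary}\label{cor}
Suppose that $R_g\geq0$, $Q_g\geq0$, $Q_g\not\equiv0$, and that $(M,g)$ is not conformally a round sphere. Then for every nonempty finite $\Lambda$, all sufficiently small necksizes are realized by solutions of \eqref{Q} with Delaunay ends.
\end{corollary}

For the simplest degenerate metrics our hypothesis is optimal.

\begin{theorem}\label{main2}
Let $Q_g=n(n^2-4)/8$ and $\dim\ker L_g\leq1$. Then $g$ is essential if and only if, for every nonempty finite $\Lambda$, some sequence of solutions of \eqref{Q} converges to $1$ locally uniformly on $M\setminus\Lambda$.
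\end{theorem}

We do not have such a characterization for larger kernels. One might still expect solutions far from $g$ to exist always, as they do in Theorem~\ref{thB}. Our second main result shows that they do not.

\begin{theorem}\label{main3}
For every $n\geq5$ there are a closed, connected, locally conformally flat manifold $(M^n,g)$ with infinite fundamental group, $Q_g=n(n^2-4)/8$ and $\dim\ker L_g=1$, and a nonempty open set $\mathcal O\subset M$, with the following property. If $\Lambda\subset\mathcal O$ is finite and nonempty, then every positive solution of $H_g(u)=0$ on $M\setminus\Lambda$ is bounded. In particular, $M\setminus\Lambda$ carries no complete conformal metric of constant positive $Q$-curvature.
\end{theorem}

The proof of Theorem~\ref{main1} has an interior, an exterior and a gluing step. Each end is an infinite chain of spheres, as in \cite{Sc}, whose positions solve a Toda-type system, as in \cite{ADGW,AWY}. The Weyl tensor exerts a force on the first sphere, given by a quadratic form of the kind used in \cite{Br}, and this force is balanced against the pull of the chain. The use of the sign of this form and of a renormalized energy appears for the scalar curvature in \cite{CM,HJWXZ}, and the reduction \eqref{red} near a compact set appears in \cite{HJWXZ}. Here there is no maximum principle, so positivity has to come from pointwise estimates. Also, the ends have unrelated scales and the background need not minimize anything, so we find the critical point with the Conley index.

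For Theorem~\ref{main3} we must control all solutions. We work near a metric whose Paneitz operator has a three-dimensional kernel containing a positive function. Every solution is then governed by a variational inequality in this kernel, and we arrange that its only solution is a fold. A puncture in $\mathcal O$ pushes the equation to the wrong side of the fold.

Sections~\ref{sec:del} and \ref{sec:model} describe the model solutions and operators. Sections~\ref{sec:int} and \ref{sec:ext} solve the interior and exterior problems. Section~\ref{sec:glue} proves Theorem~\ref{main1}, Corollary~\ref{cor} and Theorem~\ref{main2}. Sections~\ref{sec:deg} and \ref{sec:non} prove Theorem~\ref{main3}.

\section{Delaunay-type solutions}\label{sec:del}

The map $x=e^{-t}\theta$ identifies $\mathcal C=\R\times\Ss^{n-1}$ with $\R^n\setminus\{0\}$, and $g_\cyl=|x|^{-2}g_\euc$. On functions of $t$ we have $P_\cyl=(\partial_t^2-m^2)(\partial_t^2-(m+2)^2)$. By R. Frank and T. K\"onig \cite{FK}, for each small $\varepsilon>0$ the equation $H_\cyl(v)=0$ has a periodic solution $v_\varepsilon(t)$ with minimum $\varepsilon$, unique up to translation.

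Put $\gamma=8m(m+1)|\Ss^{n-1}|$, so that $\Delta^2|x|^{4-n}=\gamma\delta_0$. If $\chi(t)$ equals $1$ near $-\infty$ and $0$ near $+\infty$, the formula for $P_\cyl$ gives
\begin{equation}\label{flux}
\int_{\mathcal C}e^{mt}P_\cyl(\chi e^{-mt})=-\gamma .
\end{equation}

The spherical solutions of $H_\cyl=0$ are
\[
V_z(t,\theta)=\Big(\frac{2e^{t-s}}{1+|e^{t-s}\theta-a|^2}\Big)^m,\qquad z=(s,a)\in\R\times\R^n .
\]
In Euclidean coordinates,
\begin{equation}\label{eucl}
|x|^{-m}V_z=\Big(\frac{2\mu}{\mu^2+|x-\mu a|^2}\Big)^m,\qquad \mu=\frac{e^{-s}}{1+|a|^2}.
\end{equation}
As $t\to\pm\infty$ we have $V_z=A^\pm(z)e^{-m|t|}(1+O(e^{-|t|}))$, where
\[
A^+(z)=2^me^{ms},\qquad A^-(z)=2^me^{-ms}(1+|a|^2)^{-m}.
\]
Testing the equation with $(1-\chi)e^{-mt}$ and moving the cutoff to $-\infty$, we get from \eqref{flux}
\begin{equation}\label{mass}
c_n\int_{\mathcal C}V_z^qe^{-mt}=\gamma A^-(z).
\end{equation}
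Set $Z_z=\nabla_zV_z$, $\gamma_1=4^m\gamma$ and
\[
\mathcal I(z,z')=-\gamma A^+(z)A^-(z')=-\gamma_1e^{-m(s'-s)}(1+|a'|^2)^{-m}.
\]

We will estimate derivatives in the parameters by Cauchy's inequalities. Let $\cZ\subset\R^{n+1}$ be a closed ball centered at $0$, and let $\cZ_\delta$ be its complex $\delta$-neighborhood. For small $\delta$, the function $V_z$ extends holomorphically to $z\in\cZ_\delta$, with $V_z/V_{{\rm Re}\,z}=1+O(\delta)$ uniformly on $\mathcal C$ together with its derivatives. All the powers below are therefore taken in a thin sector around $\R_+$.

For a large number $T$ we put
\[
\tau=e^{-mT/2},\qquad \eta=1/8,
\]
and we let $\chi_T(t)$ be a cutoff equal to $1$ for $|t|\leq T/2$ and to $0$ for $|t|\geq T/2+1$. Through Section~\ref{sec:glue}, constants are independent of $T$, and $o(1)$ refers to $T\to\infty$ and is uniform in the other parameters.

\begin{lemma}\label{cell}
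Let $z_-,z,z_+\in\cZ_\delta$ and $v=V_{z_-}(t+T)+V_z(t)+V_{z_+}(t-T)+\psi$ on $\{|t|\leq T/2+2\}$, where $\|\psi\|_{C^{4,\alpha}}=O(\tau e^{-\eta T/2})$. Then
\begin{gather}
\|H_\cyl(v)\|_{C^{0,\alpha}}\leq C\big(\tau e^{-2\eta T}+\|\psi\|_{C^{4,\alpha}}\big),\label{cell1}\\
\int\chi_TZ_zH_\cyl(v)=\tau^2\Big(\nabla_z\big[\mathcal I(z_-,z)+\mathcal I(z,z_+)\big]+o(1)\Big).\label{cell2}
\end{gather}
Estimate \eqref{cell1} also holds if the first summand of $v$ is omitted.
\end{lemma}

\begin{proof}
Let $\psi'=v-V_z$. Then $|\psi'|\leq C\tau^2e^{m|t|}+|\psi|\leq C|V_z|$, while $|V_z|^{q-1}\leq Ce^{-4|t|}$. Since $\tau^2e^{(m-4)|t|}\leq C\tau e^{-2\eta T}$, we obtain \eqref{cell1}. The linearized operator at $V_z$ annihilates $Z_z$, so
\begin{equation}\label{split}
\int\chi_TZ_zH_\cyl(v)=\int\psi'[P_\cyl,\chi_T]Z_z-c_n\int\chi_TZ_z\big(v^q-V_z^q-qV_z^{q-1}\psi'\big).
\end{equation}
The last integral is at most $C\int e^{-4|t|}|\psi'|^2=o(\tau^2)$. Near $t=T/2$ we have $\psi'=\tau^2A^-(z_+)e^{mt}+o(\tau)$ and $Z_z=\nabla A^+(z)e^{-mt}+o(\tau)$ in $C^3$. By \eqref{flux}, this neck contributes $\tau^2(\nabla_z\mathcal I(z,z_+)+o(1))$. The other neck is symmetric.
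\end{proof}

\section{Function spaces and model operators}\label{sec:model}

Let $|w|_k(t)$ be the $C^{k,\alpha}$ norm of $w$ on $[t-1,t+1]\times\Ss^{n-1}$. A \emph{weight} is a function $\omega(t)>0$ whose logarithm has Lipschitz constant at most $m-\eta$. The space $C^{k,\alpha}_\omega$ is defined by the norm $\|w\|_{k,\omega}=\sup|w|_k/\omega$.

Fix a nonzero even bump function $\chi_*(t)\geq0$ supported in $[-1,1]$, and put
\[
\zeta_z=\chi_*\Big(\int\chi_*Z_z\otimes Z_z\Big)^{-1}Z_z,\qquad\text{so that}\quad\int Z_z\otimes\zeta_z={\rm Id}.
\]
Given parameters $z_j$, we write $V_j,Z_j,\zeta_j$ for $V_{z_j},Z_{z_j},\zeta_{z_j}$ evaluated at $(t-jT,\theta)$.

\begin{proposition}\label{linear}
Let $T$ be large, $\mathcal J\subset\Z$, $z_j\in\cZ$ for $j\in\mathcal J$, and let $\omega$ be a weight. For each $\psi\in C^{0,\alpha}_\omega$ there are unique $w\in C^{4,\alpha}_\omega$ and $\mathbf c_j\in\R^{n+1}$ with
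\[
P_\cyl w-qc_n\sum_{j\in\mathcal J}V_j^{q-1}w=\psi+\sum_{j\in\mathcal J}\mathbf c_j\cdot\zeta_j,\qquad\int w\zeta_j=0\quad(j\in\mathcal J).
\]
They satisfy $\|w\|_{4,\omega}+\sup_j|\mathbf c_j|/\omega(jT)\leq C\|\psi\|_{0,\omega}$, with $C$ depending only on $n$, $\alpha$ and $\cZ$.
\end{proposition}

\begin{proof}
A function of size $O(e^{(m-\eta)|t|})$ on $\mathcal C$ corresponds to a function of size $O(r^{4-n+\eta})$ near two points of $\Ss^n$. Such singularities are removable for $P_{\Ss^n}$ and for $L_{\Ss^n}=(\Delta-\frac{n^2-4}2)(\Delta+n)$. Hence, in this class, $P_\cyl$ is injective and the kernel of $P_\cyl-qc_nV_z^{q-1}$ is spanned by the components of $Z_z$.

Suppose the estimate fails along a sequence with $T\to\infty$. By Schauder estimates we may assume that $\sup|w|/\omega+\sup|\mathbf c_j|/\omega(jT)=1$ and $\|\psi\|_{0,\omega}\to0$. Translate to a place where one of the two quotients exceeds $1/3$, and divide by the value of $\omega$ there. A subsequence converges to a nontrivial limit with $|w|\leq e^{(m-\eta)|t|}$. It solves either $P_\cyl w=0$, which is impossible, or
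\[
(P_\cyl-qc_nV_z^{q-1})w=\mathbf c\cdot\zeta_z,\qquad\int w\zeta_z=0.
\]
Testing with $Z_z$ gives $\mathbf c=0$, and then $w=0$, a contradiction.

The Green's function $\gamma^{-1}(2\cosh(t-t')-2\theta\cdot\theta')^{-m}$ inverts $P_\cyl$ on the weighted spaces. So for finite $\mathcal J$ the system is Fredholm of index zero, hence solvable. For infinite $\mathcal J$ we pass to the limit.
\end{proof}

\begin{corollary}\label{delaunay}
For all large $T$ there is a $T$-periodic Delaunay solution $v^T$ such that
\[
\varpi(t)=v^T(t)-\sum_{j\in\Z}\cosh^{-m}(t-jT)
\]
extends holomorphically to a strip of fixed width, where $\varpi=O(\tau e^{-2\eta T})$. Its necksize is comparable to $\tau$, and every sufficiently small necksize occurs.
\end{corollary}

\begin{proof}
The sum $S$ satisfies $S\geq c\tau$, and $H_\cyl(S)=O(\tau e^{-2\eta T})$ by \eqref{cell1}. Apply Proposition~\ref{linear} with $\mathcal J=\Z$, $z_j=0$ and $\omega=1$. The contraction principle gives a unique $\varpi=O(\tau e^{-2\eta T})$ with $\int\varpi\zeta_j=0$ and $H_\cyl(S+\varpi)=\sum\mathbf c_j\cdot\zeta_j$. By uniqueness, $\varpi$ is $T$-periodic, even and independent of $\theta$. Each component of $\zeta_j$ is odd in $t-jT$ or in $\theta$, so all $\mathbf c_j$ vanish. Uniqueness and the Arzel\`a--Ascoli theorem also show that $\min v^T$ is continuous in $T$. Finally, $\varpi$ solves an ODE which is holomorphic and uniformly Lipschitz for $|{\rm Im}\,t|<\delta$ and $|\varpi|<c\tau/4$, with forcing term $O(\tau e^{-2\eta T})$. Gronwall's inequality on vertical segments gives the extension.
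\end{proof}

\section{Interior problem}\label{sec:int}

\subsection{Conformal coordinates}
Fix $p\in\Lambda$. In a chart centered at $p$, write $g=\Omega^{4/(n-4)}(g_\euc+h)$ with $\Omega(0)=1$ and $h(0)=0$. Let $d$ be the supremum of the order of vanishing of $h$ over all choices of the chart and of $\Omega$, and put
\[
\sigma=\min\{d,m/2\}\geq2\eta .
\]
If $d>m/2$, choose $h$ vanishing to order greater than $m/2$, and let $h_0=0$. Otherwise choose $h$ of order $d$, and let $h_0$ be its leading homogeneous part. In the second case
\begin{equation}\label{nontrivial}
h_0\neq\mathcal L_Xg_\euc+\psi g_\euc\quad\text{for all smooth $X$ and $\psi$ defined near }0,
\end{equation}
since otherwise the Taylor terms of $X$ and $\psi$ of degrees $d+1$ and $d$ would let us raise the order of $h$. In both cases $h=h_0+o(|x|^\sigma)$, with the corresponding bounds for derivatives.

On $\mathcal C$ expand $P_{g_\cyl+k}=P_\cyl+P_1[k]+P_2[k]+\cdots$ in powers of the tensor $k$, and put $\hat h_0=|x|^{-2}h_0$. The pair $(g_{\Ss^n},1)$ is a critical point of $J$ in both variables. Indeed, the gradient in $g$ is a multiple of $g_{\Ss^n}$ by symmetry, and it is trace-free by conformal invariance. Thus $(g_\cyl,V_z)$ is critical for every $z$, and differentiation in $z$ gives
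\begin{equation}\label{first}
\int Z_zP_1[k]V_z=0
\end{equation}
for compactly supported $k$. This extends to $k=\hat h_0=O(e^{-\sigma t})$ by dominated convergence, and to complex $z$ by analyticity. By Proposition~\ref{linear} with $\mathcal J=\{0\}$, there is a unique bounded $W_z$ with
\begin{equation}\label{W}
(P_\cyl-qc_nV_z^{q-1})W_z+P_1[\hat h_0]V_z=0,\qquad\int W_z\zeta_z=0,
\end{equation}
and it satisfies $|W_z|_4\leq Ce^{-\eta|t|}$.

\begin{lemma}\label{weyl}
There is a polynomial $\mathsf p$ on $\R^n$ of degree at most $2\sigma$ such that
\[
\int Z_z\Big(P_2[\hat h_0]V_z+P_1[\hat h_0]W_z-\frac{q(q-1)}2c_nV_z^{q-2}W_z^2\Big)=-\nabla_z\frac{e^{-2\sigma s}\,\mathsf p(a)}{(1+|a|^2)^{2\sigma}} .
\]
It vanishes if $h_0=0$, and otherwise it is positive everywhere.
\end{lemma}

\begin{proof}
Assume $h_0\neq0$. For a polynomial tensor $k$ of degree at most $\sigma$, let $\mathcal Q_z(k)$ be the stationary value in $W$ of the quadratic form $\frac12D^2J(g_\cyl,V_z)$ at $(|x|^{-2}k,W)$. The stationary $W$ is given by the analogue of \eqref{W}, and all integrals converge because $\sigma<m$. By stationarity, $\nabla_z\mathcal Q_z(h_0)$ is the coefficient of $\epsilon^2$ in
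\[
\int Z_zH_{g_\cyl+\epsilon\hat h_0}(V_z+\epsilon W_z)\,dv_{g_\cyl+\epsilon\hat h_0}.
\]
This coefficient is the integral in the statement. By \eqref{eucl} and the invariance of $J$,
\[
\mathcal Q_z(h_0)=\mathcal Q_0\big(h_0(\mu(\cdot+a))\big)=\mu^{2\sigma}\mathcal Q_0\big(h_0(\cdot+a)\big).
\]
So we set $\mathsf p(a)=-\mathcal Q_0(h_0(\cdot+a))$, and it remains to find its sign.

Transplanted to $\Ss^n$, the tensor $h_0(\cdot+a)$ and its stationary function form a pair $(k,W)$ of class $H^2$, again because $\sigma<m$. The Hessian of $J$ at $(g_{\Ss^n},1)$ is continuous on $H^2$, since after integration by parts $J$ depends only on $2$-jets. Decompose $k=k^{TT}+\mathcal L_Xg_{\Ss^n}+\psi g_{\Ss^n}$, with $k^{TT}$ transverse and trace-free. The directions $(\mathcal L_Xg_{\Ss^n},0)$ and $(\psi g_{\Ss^n},-\frac m2\psi)$ lie in the kernel of the Hessian. The first variations of $R$, $Q$ and the volume form along $k^{TT}$ vanish, so there is no cross term. With $W'=W+\frac m2\psi$ we get
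\[
-2\mathsf p(a)=D^2J\big((k^{TT},0),(k^{TT},0)\big)+\int W'L_{\Ss^n}W',
\]
and $L_{\Ss^n}W'=0$ by stationarity. Now $J(g,1)=\frac m2\int Q_g-\frac{c_n}{q+1}{\rm vol}(g)$ and
\[
\int Q_g=\frac{n^2-4}{8n(n-1)^2}\int R_g^2-\frac2{(n-2)^2}\int\Big|{\rm Ric}_g-\frac{R_g}ng\Big|^2 .
\]
Take a smooth transverse trace-free $k^{TT}$ and the path $g_{\Ss^n}\exp(\epsilon k^{TT})$, which preserves the volume form. Along it $R'=0$ and $\int R''=-\frac12\int(|\nabla k^{TT}|^2+2|k^{TT}|^2)$ by \cite[4.60]{Be}; compare \cite{LY}. By density, $\mathsf p(a)\geq c\|k^{TT}\|_{L^2}^2$. If $k^{TT}$ vanished, then $X$ and $\psi$ would be smooth on $\R^n$ by ellipticity of the conformal Killing operator, contradicting \eqref{nontrivial}.
\end{proof}

Let $\iota=1$ if $\sigma=m/2$, and $\iota=0$ otherwise. For $\beta>0$ define
\[
F(z;\beta)=-e^{-2\sigma s}\Phi_\beta(a)-m\gamma_1s,\qquad\Phi_\beta(a)=\frac{\mathsf p(a)+2^m\gamma\iota\beta}{(1+|a|^2)^{2\sigma}} .
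\]
In all cases $\Phi_\beta$ is positive and tends to zero at infinity.

\begin{lemma}\label{index}
Let $\beta$ range over a compact interval in $(0,\infty)$. All bounded complete orbits of $-\nabla F(\cdot;\beta)$ lie in a fixed ball, and for each $\beta$ the Conley index of their union has nonzero $\Z_2$-homology.
\end{lemma}

\begin{proof}
The set of pairs $(a,\beta)$ with $\nabla\Phi_\beta(a)=0$ is semialgebraic. If it were unbounded, the curve selection lemma would give a $C^1$ curve in it with $|a|\to\infty$ and $\beta$ monotone. Along this curve $|(\log\Phi)'|\leq|\beta'|/\beta$, which contradicts $\Phi\to0$. Hence all critical values of $\Phi_\beta$ exceed a fixed $c_0>0$.

The flow is $\dot a=e^{-2\sigma s}\nabla\Phi_\beta$, $\dot s=m\gamma_1-2\sigma e^{-2\sigma s}\Phi_\beta$. A bounded orbit issues from critical points, and $\Phi_\beta$ is nondecreasing along it. So $a$ stays in the interior of the compact set $D=\{\Phi_\beta\geq c_0\}$. For $a\in D$ and $|s|\geq S$, with $S$ large and fixed, $\dot s$ has the sign of $s$. Thus $[-S,S]\times D$ is an isolating block containing all bounded orbits, with exit set $\{\pm S\}\times D$. The homology of the index is $H_{*-1}(D)\neq0$.
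\end{proof}

\subsection{Nonlinear analysis}
Define $\lambda$ by $\lambda^\sigma=\tau$, so that $\lambda^m=\tau^2(\iota+o(1))$. From now on $x=\lambda e^{-t}\theta$. Let $\chi(x)$ be a radial cutoff equal to $1$ for $|x|\leq r_0$ and to $0$ for $|x|\geq2r_0$. Put
\[
\hat g=|x|^{-2}\big(g_\euc+\chi(x/2)h\big)=g_\cyl+\hat h,\qquad\varrho=|x|^m\Omega,\qquad\hat\phi=\varrho\phi\quad\text{for }\phi\in C^{4,\alpha}(M).
\]
Then $P_gu=\varrho^{-q}P_{\hat g}(\varrho u)$ on the support of $\chi$. Moreover, $|\hat h|_4\leq C\min\{r_0,\tau e^{-\sigma t}\}$, and $\hat h/\tau\to\hat h_0$ smoothly on compact sets. The interior operator is
\[
I(v,\phi)=P_{\hat g}v-c_n\chi\big((\hat\phi+v)^q-\hat\phi^q\big).
\]
Let $\mathcal X\subset C^{4,\alpha}(M)$ be a compact set of positive functions, with complex $\delta$-neighborhood $\mathcal X_\delta$.

\begin{proposition}\label{interior}
Given $\mathcal X$ and $\cZ$, let $r_0$ and $\delta$ be small and then let $T$ be large. There are $v$, $s_\infty$ and $\mathbf c$, holomorphic in $(\phi,z)\in\mathcal X_\delta\times\cZ_\delta$ and real for real data, such that $I(v,\phi)=\mathbf c\cdot\zeta_z$ on $\mathcal C$ and:
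\begin{enumerate}
\item[(a)] $|v|_4\leq Ce^{mt}$ on the support of $\chi$, and $|v-V_z|\leq C\tau$ for $|t|\leq1$;
\item[(b)] $|v-v^T(\cdot-s_\infty)|_4\leq C2^{-t/T}$ for $t\geq0$;
\item[(c)] for real data, $\hat\phi+\chi v>0$ and $\mathbf c=\tau^2\big(\nabla F(z;\phi(p))+o(1)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1:} \emph{The approximate solution.} Let $b=(l_j,a_j)_{j\geq1}$ be a complex sequence with $\|b\|=\sup2^j|(l_j,a_j)|<\delta$. Put $z_0=z=(s_0,a_0)$, $s_j=s_{j-1}+l_j$, $z_j=(s_j,a_j)$ and $s_\infty=\lim s_j$. With a cutoff $\vartheta$ equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$, let
\[
U=\sum_{j\geq0}V_j+\vartheta(t)\varpi(t-s_\infty).
\]
The neck between $\hat\phi$ and the first sphere lies at $t_-=\frac12\log\lambda$. We use the weight
\[
\omega(t)=\begin{cases}
|x|^\eta e^{mt}=\lambda^\eta e^{(m-\eta)t},&t\leq t_-,\\
\tau e^{(m-2\sigma+\eta)t},&t_-\leq t\leq0,\\
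\tau\max\{e^{-\eta t},\,e^{-\eta T}2^{-t/T}\},&t\geq0.
\end{cases}
\]
Note that $\omega(t_-)=\lambda^{(m+\eta)/2}$, and that on the support of $\chi$
\begin{equation}\label{relative}
\omega\leq C\big(\lambda^{\eta/2}+e^{-\eta T/2}\big)|\hat\phi+U|.
\end{equation}

Let $\|w\|_{4,\omega}\leq C$ and $\chi_j=\chi_T(\cdot-jT)$. For $j\geq1$, the vector $\mathcal D_j(b)=\nabla_{z_j}[\mathcal I(z_{j-1},z_j)+\mathcal I(z_j,z_{j+1})]$ depends only on $b$, and $\mathcal D_j(0)=0$. We claim that
\begin{equation}\label{tail}
|H_\cyl(U)|_0\leq C\omega\quad(t\geq0),\qquad\int\chi_jZ_jH_\cyl(U+w)=\tau^2\big(\mathcal D_j(b)+o(1)2^{-j}\big)\quad(j\geq1).
\end{equation}
On the cells $\{|t-jT|\leq T/2+2\}$ with $j\leq1$ this follows from Lemma~\ref{cell}. On a cell with $j\geq2$, write both $U+w$ and the exact solution $v^T(\cdot-s_\infty)$ in the form of that lemma. Their three parameters differ by $O(\delta2^{-j})$, and their remainders $\psi$ differ by $O(2^{-j}\tau e^{-\eta T})$. If we multiply these differences by a complex number of modulus at most $2^j$, Lemma~\ref{cell} still applies. Both $H_\cyl$ and the error in \eqref{cell2} are holomorphic in this number and vanish at zero. Schwarz's lemma now gives \eqref{tail}.

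\medskip\noindent{\bf Step 2:} \emph{The projected equation.} We have
\[
I(U,\phi)=H_\cyl(U)+(P_{\hat g}-P_\cyl)U+c_n\big[U^q-\chi\big((\hat\phi+U)^q-\hat\phi^q\big)\big].
\]
The first term is $O(\tau^2e^{(m+4)t})$ for $t\leq0$, and it is controlled by \eqref{tail} for $t\geq0$. The second is $O(\tau e^{-\sigma t}|U|)=O(|x|^\sigma|U|)$, and it vanishes for $|x|\geq4r_0$. The third is $O(|x|^\eta e^{mt})$ for $t\leq t_-$, is $O(\lambda^me^{(4-m)t})$ for $t_-\leq t\leq0$, and is $O(\tau^2e^{-mt})$ for $t\geq0$. All of these are $O(\omega)$; on $[t_-,0]$ it suffices to compare at the endpoints. Hence $\|I(U,\phi)\|_{0,\omega}\leq C$.

The coefficients of the linearized system at $U$ differ by $O(r_0+\delta)+o(1)$ from those in Proposition~\ref{linear}, taken with parameters ${\rm Re}\,z_j$. So it is uniformly invertible. By \eqref{relative}, the nonlinear remainder is $o(1)$-Lipschitz on bounded sets of $C^{4,\alpha}_\omega$. The contraction principle gives $w$, holomorphic in $(\phi,z,b)$, such that $v=U+w$ satisfies
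\[
I(v,\phi)=\sum_{j\geq0}\mathbf c_j\cdot\zeta_j,\qquad\int w\zeta_j=0,\qquad\|w\|_{4,\omega}\leq C.
\]
Properties (a), (b) and the positivity in (c) follow, whatever $b$ is.

\medskip\noindent{\bf Step 3:} \emph{Balancing the spheres with $j\geq1$.} We have $\mathbf c_j=\int\chi_jZ_jI(v,\phi)$, and where $\chi=1$,
\begin{equation}\label{three}
I(v,\phi)=H_\cyl(v)+(P_{\hat g}-P_\cyl)v-c_n\big[(\hat\phi+v)^q-\hat\phi^q-v^q\big].
\end{equation}
Put $\theta_j=e^{-\sigma(j-1/2)T}=o(1)2^{-j}$. On the $j$th cell, $\hat h=O(\tau\theta_j)$, $\hat\phi=O(\tau^2\theta_j)$ and $v-V_j=O(\tau)$. So the last two terms of \eqref{three} contribute $\int\chi_jZ_jP_1[\hat h]V_j+O(\tau^2\theta_j)$. By \eqref{first} with $k=\chi_j\hat h$, this integral reduces to one over the two necks, where $V_j$ and $Z_j$ are $O(\tau)$. Together with \eqref{tail} we find
\[
\tau^{-2}\mathbf c_j=\mathcal D_j(b)+o(1)2^{-j}\qquad(j\geq1).
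\]
The differential of $\mathcal D$ at $0$ is $b\mapsto\big(m^2\gamma_1(l_{j+1}-l_j),\,2m\gamma_1a_j\big)_{j\geq1}$, which is an isomorphism for the norm $\|\cdot\|$. By Cauchy's inequalities, the error is small in $C^1$ for $\|b\|\leq\delta/2$. Hence there is $b=o(1)$, holomorphic in $(\phi,z)$, with $\mathbf c_j=0$ for all $j\geq1$.

\medskip\noindent{\bf Step 4:} \emph{The force on the first sphere.} Let the data be real. Passing to subsequences, we may assume that $z$ converges and that $\phi(p)\to\beta$. The functions $w/\tau$ are bounded. By \eqref{first}, each of their local limits solves \eqref{W}. So $(v-V_z)/\tau\to W_z$ in $C^4_{\rm loc}$.

Let $\chi_0$ equal $1$ on $[t_-,T/2]$ and vanish outside $[t_--1,T/2+1]$. Then $\mathbf c=\mathbf c_0=\int\chi_0Z_zI(v,\phi)$, and $|v-V_z|_4\leq C\min\{\tau,V_z\}$ on the support of $\chi_0$. We treat the three terms of \eqref{three} in turn, using dominated convergence.

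For the first we use \eqref{split} with $\chi_0$. The right neck gives $\tau^2(\nabla_z(-m\gamma_1s)+o(1))$, since $b=o(1)$. The left neck gives $O(\lambda^{m+\eta/2}+\tau^2\lambda^m)=o(\tau^2)$. The nonlinear part has integrand $O(\tau^2e^{-4|t|})$, and it gives
\[
-\tau^2\frac{q(q-1)}2c_n\int Z_zV_z^{q-2}W_z^2+o(\tau^2).
\]
In the second term, $\int\chi_0Z_zP_1[\hat h]V_z=o(\tau^2)$ by \eqref{first}, because $\hat h=o(1)$ and $V_z=O(\tau)$ at both necks. What remains has integrand $O(\tau^2e^{-(m-\sigma)|t|})$, and it gives
\[
\tau^2\int Z_z\big(P_2[\hat h_0]V_z+P_1[\hat h_0]W_z\big)+o(\tau^2).
\]
The third term has integrand $O(\lambda^me^{-4|t|})$. By \eqref{mass} it gives $-\lambda^m(\beta\gamma\nabla A^-(z)+o(1))$. Adding these contributions and using Lemma~\ref{weyl} proves (c).
\end{proof}

\section{Exterior problem}\label{sec:ext}

Let $\cS$ be essential. Choose a compact neighborhood $B$ of $\Pi\cS$ in the domain of $f$ which contains no other critical point, and put $\mathcal X=\{\phi_\kappa:\kappa\in B\}$. Objects attached to $p_i$ now carry the index $i$. Choose a compact interval in $(0,\infty)$ containing $1$ and all values $\phi(p_i)$, $\phi\in\mathcal X$. Then choose $\cZ$ so that its interior contains the corresponding balls of Lemma~\ref{index}. The periods $T_1,\dots,T_k$ are large and unrelated, and $o(1)$ refers to $\min T_i\to\infty$.

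\begin{proposition}\label{exterior}
For $y=(\kappa,z_1,\dots,z_k)$ near $\mathcal N=B\times\cZ^k$ there is $\phi$, analytic in $y$, with
\[
\Pi\phi=\kappa,\qquad\phi=\phi_\kappa+o(1),\qquad\partial_\kappa\phi=O(1),\qquad\partial_{z_i}\phi=O(\tau_i^2)\quad\text{in }C^{4,\alpha}(M),
\]
such that $u_y=\phi+\sum_i\chi_i\varrho_i^{-1}v_i(\phi,z_i)$ is positive and
\begin{equation}\label{residual}
H_g(u_y)=\mathbf e+\sum_i\varrho_i^{-q}\,\mathbf c_i\cdot\zeta_{z_i},\qquad\mathbf e\in E,\qquad\mathbf e=\nabla f(\kappa)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
For any $\phi\in\mathcal X_\delta$, the definition of $I$ gives
\[
H_g\Big(\phi+\sum_i\chi_i\varrho_i^{-1}v_i\Big)=H_g(\phi)+\sum_i\varrho_i^{-q}\,\mathbf c_i\cdot\zeta_{z_i}+\sum_i\mathcal R_i(\phi,z_i),
\]
where $\mathcal R_i$ is holomorphic and supported in $\{r_0\leq|x|\leq2r_0\}$. There $v_i=O(\lambda_i^m)$ by Proposition~\ref{interior}(a). So $\mathcal R_i$ and its first derivatives are $O(\tau_i^2)$ in $C^{0,\alpha}(M)$. Since $(1-\Pi)DH_g(\phi_\kappa)$ is uniformly invertible on $E^\perp$, the implicit function theorem solves $(1-\Pi)(H_g(\phi)+\sum\mathcal R_i)=0$ with $\Pi\phi=\kappa$, and gives the estimates.
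\end{proof}

\section{Gluing procedure}\label{sec:glue}

\subsection{The reduced energy}
The energy of $u_y$ is infinite, but its differential is well defined.

\begin{lemma}\label{energy}
There is a function $\mathcal E$ near $\mathcal N$ whose critical points satisfy $H_g(u_y)=0$, and
\begin{equation}\label{gradient}
\nabla_\kappa\mathcal E=\nabla f(\kappa)+o(1),\qquad\tau_i^{-2}\nabla_{z_i}\mathcal E=\nabla F_i(z_i;\phi_\kappa(p_i))+O(|\nabla f(\kappa)|)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Consider all functions $u=w+\sum_i\vartheta\varrho_i^{-1}v^{T_i}(t-s_i)$ with $s\in\R^k$ and $|\varrho_iw|_4=O(2^{-t/T_i})$ at each end. The pairs $(s,w)$ form a Banach space, in which $u_y$ depends smoothly on $y$. On each end $\varrho_i^qH_g(u)$ decays exponentially, and any variation $\dot u$ has $\varrho_i\dot u$ bounded. So the one-form $\dot u\mapsto\int_MH_g(u)\dot u$ is well defined. Its exterior derivative at $(\dot u_1,\dot u_2)$ is a sum over the ends of limits of boundary terms from Green's formula. These terms are antisymmetric in $\varrho_i\dot u_1$ and $\varrho_i\dot u_2$, and both functions are asymptotic to multiples of $\partial_tv^{T_i}(t-s_i)$. Hence the form is closed, and so exact. Let $\mathcal E(y)$ be the value of a primitive at $u_y$. By \eqref{residual},
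\[
\partial_y\mathcal E=\int_M\mathbf e\,\partial_yu_y\,dv_g+\sum_i\int_{\mathcal C}\mathbf c_i\cdot\zeta_{z_i}\,\partial_y(\varrho_i\phi+v_i)\,dv_{\hat g_i}.
\]
By Proposition~\ref{interior}(a), $\|\chi_i\varrho_i^{-1}v_i\|_{L^1(M)}=O(\tau_i^2)$, and $v_i-V_{z_i}=O(\tau_i)$ on the support of $\zeta_{z_i}$. Cauchy's inequalities give the same bounds for the derivatives in $(\phi,z_i)$. With Proposition~\ref{exterior} and $\mathbf r=|\mathbf e|+\sum|\mathbf c_i|$, we obtain
\[
\nabla_\kappa\mathcal E=\mathbf e+o(1)\mathbf r,\qquad\nabla_{z_i}\mathcal E=\mathbf c_i+o(1)|\mathbf c_i|+O(\tau_i^2)\mathbf r.
\]
Thus $\mathbf r=0$ at a critical point, and \eqref{gradient} follows from Proposition~\ref{interior}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Corollary~\ref{delaunay}, choose $T_i$ so that $v^{T_i}$ has necksize $\varepsilon_i$. Consider the vector fields
\[
X_0=\big(\nabla f,(\nabla F_i(\cdot;1))_i\big),\qquad X_1=\big(\nabla_\kappa\mathcal E,(\tau_i^{-2}\nabla_{z_i}\mathcal E)_i\big),\qquad X_\nu=(1-\nu)X_0+\nu X_1.
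\]
We claim that for small $\varepsilon$, the set $\mathcal N$ is an isolating neighborhood for $-X_\nu$, for all $\nu\in[0,1]$. Otherwise there are complete orbits in $\mathcal N$ that meet $\partial\mathcal N$ at time zero, along a sequence $\varepsilon\to0$. By \eqref{gradient} they subconverge. The $\kappa$-component of the limit is a complete orbit of $-\nabla f$ in $B$. As $f$ is constant on $\Pi\cS$, it is a fixed point of $\Pi\cS$, and there the term $O(|\nabla f|)$ vanishes. Since $F_i$ is affine in $\beta$, each $z_i$ is then a bounded orbit of $-\nabla F_i(\cdot;\beta_i)$, with $\beta_i$ in the chosen interval. So the limit lies in the interior of $\mathcal N$, a contradiction.

By continuation, $-X_1$ and the product field $-X_0$ have the same Conley index in $\mathcal N$. Its homology is nonzero by the K\"unneth formula, Lemma~\ref{index} and the hypothesis on $\cS$. So $-X_1$ has a complete orbit in $\mathcal N$. Since $\mathcal E$ decreases strictly along nonconstant orbits, it has a critical point $y$. By Lemma~\ref{energy}, elliptic regularity and Proposition~\ref{interior}(b), $u_y$ solves \eqref{Q} and has the required ends. Finally, $\nabla f(\kappa)=o(1)$ forces ${\rm dist}(\kappa,\Pi\cS)\to0$, which gives the convergence.
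\end{proof}

\subsection{Essential sets}

\begin{proposition}\label{examples}
The following sets of positive solutions are essential:
\begin{enumerate}
\item[(a)] a closed connected manifold whose tangent spaces are the kernels of the linearized operators, and in particular a nondegenerate solution;
\item[(b)] the set of all solutions which minimize $\int uP_gu/\|u\|_{q+1}^2$ among positive functions, if it is nonempty and compact.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), $\Pi\cS$ is a nondegenerate critical manifold of $f$, and its index is the Thom space of the negative bundle.

In case (b), let $f_0$ be the value of $f$ on $\Pi\cS$, and put $N(\kappa)=\langle\kappa,\nabla f(\kappa)\rangle=\int\phi_\kappa H_g(\phi_\kappa)$. By minimality, $N(\kappa)=0$ and $f(\kappa)\leq f_0$ imply $\phi_\kappa\in\cS$. An analytic function is locally constant on its critical set, so $\cS$ is isolated. Take a Gromoll--Meyer index pair $(D,D^-)$, with $f<f_0$ on $D^-$. Then $N$ does not vanish on $D^-$. For $u\in\cS$, convexity along $E^\perp$ gives $f(t\Pi u)\leq J(g,tu)$ for $t$ near $1$. So $t\mapsto f(t\Pi u)$ has a nondegenerate maximum at $t=1$, where $N$ changes sign. Prolong both ends of a short segment $\{t\Pi u\}$ by the flow until they reach $D^-$. The resulting path joins the parts of $D^-$ where $N>0$ and $N<0$. Hence $H_1(D,D^-;\Z_2)\neq0$.
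\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By M. Gursky and A. Malchiodi \cite{GM}, the hypotheses imply that $R_g>0$ and that $P_g$ is positive definite. By F. Hang and P. Yang \cite[Theorem 1.2]{HY}, the minimizers of the quotient in (b) then exist, are smooth and of one sign, and after normalization form a compact set in $C^\infty(M)$. Now apply Proposition~\ref{examples} and Theorem~\ref{main1}.
\end{proof}

\begin{lemma}\label{extension}
If $\Lambda$ is finite and $u>0$ solves $H_g(u)=0$ on $M\setminus\Lambda$, then $\|u\|_{L^q(M)}\leq C(M,g)$ and the equation holds on $M$ in the sense of distributions.
\end{lemma}

\begin{proof}
Let $\chi_r$ vanish within distance $r$ of $\Lambda$ and equal $1$ beyond distance $2r$. The dual exponent $q'=(n+4)/8$ satisfies $4q'<n$, so $r^{-4}1_{\{\chi_r\neq1\}}\to0$ in $L^{q'}$. Testing with $\chi_r^N$, where $N\geq4q'$, and using H\"older's inequality gives the bound. It then follows that $\int u[P_g,\chi_r]\psi\to0$ for smooth $\psi$.
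\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
One direction is Theorem~\ref{main1}. Suppose that $g$ is not essential. Then $\ker L_g=\R\varphi$, with $\|\varphi\|_2=1$ and $\int\varphi=0$. Reduction to the kernel gives functions $\phi_\kappa$ with $\phi_0=1$, $\int\phi_\kappa\varphi=\kappa$ and $H_g(\phi_\kappa)=f'(\kappa)\varphi$, where now $f$ is analytic near $0\in\R$. A strict local extremum of $f$ at $0$ would make $g$ essential, by the shifting theorem \cite{Ch}. So, replacing $\varphi$ by $-\varphi$ if necessary, $f'\leq0$ near $0$.

Choose $\Lambda\subset\{\varphi>0\}$, and suppose that a sequence of solutions $u$ of \eqref{Q} tends to $1$ locally uniformly. Fix $1<r<n/(n-4)$. By Lemma~\ref{extension}, $u\to1$ in $L^r$. Put $\kappa=\int u\varphi$, $\psi=u-\phi_\kappa$ and $\mu=c_n(u^q-2^q)_+$. Then $\mu\not\equiv0$, its support shrinks to $\Lambda$, and
\[
L_g\psi=\mu+b\psi-f'(\kappa)\varphi,\qquad\int\psi\varphi=0,
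\]
where $b$ is uniformly bounded and tends to $0$ almost everywhere. Elliptic estimates give $\|\psi\|_r\leq C\|\mu+b\psi\|_1\leq C\|\mu\|_1+o(1)\|\psi\|_r$. Testing with $\varphi$ yields $f'(\kappa)=\int\mu\varphi+o(\|\mu\|_1)>0$, a contradiction.
\end{proof}

\section{Degenerate metrics}\label{sec:deg}

This section prepares the proof of Theorem~\ref{main3}. Of the notation introduced in Sections~\ref{sec:del}--\ref{sec:glue} we keep only $\gamma$.

\subsection{A finite-dimensional model}
Let $K$ be the space of affine functions on $\R^2$, let $\mathbb D$ be the closed unit disc, and let $o=(0,1)$. Let $\fm$ be a measure on $\partial\mathbb D$, with smooth positive density in the angle $\theta$, such that
\begin{equation}\label{moments}
\int(1-\cos\theta)^q\sin\theta\,d\fm=0,\qquad\int(1-\cos\theta)^{q-2}\sin^3\theta\,d\fm>0.
\end{equation}
The two integrands are odd and linearly independent, so such densities exist arbitrarily $C^4$-close to any positive constant.

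\begin{lemma}\label{model}
There are a symmetric bilinear form $A$ on $K$ and elements $v_*,\varphi\in K$, with $v_*>0$ on $\mathbb D$ and $\varphi(o)>0$, such that:
\begin{enumerate}
\item[(a)] the function $f(v)=\frac12A(v,v)-\frac1{q+1}\int v^{q+1}d\fm$ satisfies $df(v_*)=0$, $\ker D^2f(v_*)=\R\varphi$ and $D^3f(v_*)(\varphi,\varphi,\varphi)<0$;
\item[(b)] if $v\in K\setminus\{0\}$ is nonnegative on $\mathbb D$, $\lambda\geq0$, $\mu\geq0$ is a measure on $\mathbb D$ supported in $\{v=0\}\cup\{o\}$, and
\begin{equation}\label{VI}
A(v,\psi)=\lambda\int v^q\psi\,d\fm+\int\psi\,d\mu\qquad\text{for all }\psi\in K,
\end{equation}
then $\lambda^{1/(q-1)}v=v_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrals are taken with respect to $\fm$. Let $\epsilon>0$ be small; constants do not depend on $\epsilon$, and $o(1)$ refers to $\epsilon\to0$. For $v=b_0-b_1\cos\theta-b_2\sin\theta$ put $l(v)=b_0\cos\epsilon-b_1$. Define
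\[
v_*=1-\cos\epsilon\cos\theta-\frac\epsilon2\sin\theta,\qquad\varphi=\sin\theta-\beta v_*,
\]
where $\beta$ is determined by $\int v_*^q\varphi=0$. Then $l(v_*)=l(\varphi)=0$. By \eqref{moments} we have $\beta=o(1)$, so $\varphi(o)\to1$. For $|\theta|\leq\pi$ we have $v_*\geq c(\theta^2+\epsilon^2)$ and $|\varphi|\leq Cv_*^{1/2}$. This gives the integrable bound
\begin{equation}\label{dom}
|\varphi|(1+v_*^{q-2})\leq C(1+|\theta|^{2q-3}).
\end{equation}
Set
\[
A(v,\psi)=q\int v_*^{q-1}v\psi-(q-1)\frac{\int v_*^qv\int v_*^q\psi}{\int v_*^{q+1}}-\epsilon^{-1/2}l(v)l(\psi).
\]
Then $df(v_*)=0$, and $D^2f(v_*)$ consists of the last two terms, whose kernel is $\R\varphi$. By \eqref{moments} and \eqref{dom}, $\int v_*^{q-2}\varphi^3>0$ for small $\epsilon$. This proves (a).

For (b), rescale $v,\lambda,\mu$ so that $z=v-v_*$ satisfies $\int v_*^qz=0$. Then $v$ stays bounded, and $b_0$ stays away from zero. Write $\mu=\nu\delta_{\theta_0}+a\delta_o$, where $\theta_0$ is the zero of $v$ on the circle, and $\nu=0$ if there is none. Write $v^q-v_*^q-qv_*^{q-1}z=Gz^2$. Since $v\geq0$, Taylor's formula gives $0\leq G\leq C(1+v_*^{q-2})$. Also $Gz^2\leq C\|z\|$, for a fixed norm on $K$. Equation \eqref{VI} becomes
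\begin{equation}\label{VI2}
(1-\lambda)\int v^q\psi=\int Gz^2\psi+\epsilon^{-1/2}l(z)l(\psi)+\nu\psi(\theta_0)+a\psi(o).
\end{equation}

Taking $\psi=1$ gives $l(v)=l(z)\leq C\epsilon^{1/2}$. As $b_0\geq(b_1^2+b_2^2)^{1/2}$, it follows that $v/b_0\to1-\cos\theta$, so $z=o(1)$. The same inequality gives $l(z)\geq-C\epsilon^2$.

Now take $\psi=v_*$ and use $v_*(\theta_0)=-z(\theta_0)$; then take $\psi=1$ again. We get
\begin{equation}\label{b1}
0\leq1-\lambda\leq C(\|z\|^2+\nu\|z\|+a),\qquad|l(z)|\leq C\epsilon^{1/2}(\|z\|+\nu+a).
\end{equation}
The distance from $z$ to $\R\varphi$ is at most $C|l(z)|$. By \eqref{dom} and dominated convergence, $\int G|\varphi|\leq C$ and $\int G\varphi^3\geq c>0$. Hence
\[
\int Gz^2\varphi\geq c\|z\|^2-C\|z\|\,|l(z)|.
\]
Furthermore $\int v^q\varphi=O(\|z\|)$. If $\nu>0$, then $\sin\theta_0=b_2/b_0$, and so $\varphi(\theta_0)=\epsilon/2+O(\|z\|)$. Take $\psi=\varphi$ in \eqref{VI2}, use \eqref{b1}, and absorb the small terms. The result is
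\[
\nu\epsilon+a+\|z\|^2\leq C\nu\|z\|.
\]
If $\nu=0$, then $a=0$, $z=0$ and $\lambda=1$, as claimed. If $\nu>0$, then $\nu\geq c\|z\|\geq c'\epsilon$, and $1-\lambda=o(\nu)$ by \eqref{b1}. But then \eqref{VI2} with $\psi=1$ gives $\nu\leq C\epsilon^{3/2}+o(\nu)$, a contradiction.
\end{proof}

\subsection{A conformally flat manifold with prescribed kernel}
We realize the model by attaching many small handles to a fixed manifold. For the Laplacian it is well known that this produces nonlocal operators in the limit; see \cite{Kh,EK} and the references there.

\begin{proposition}\label{manifold}
There is a measure $\fm$ as above with the following property. For each small $\rho>0$ there are a closed connected manifold $M_\rho^n$ with infinite fundamental group, a smooth map $\Psi:M_\rho\to\R^2$, and a smooth family of locally conformally flat metrics $g_\xi$, indexed by small symmetric bilinear forms $\xi$ on $K$, such that:
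\begin{enumerate}
\item[(a)] $\ker P_{g_0}=\{v\circ\Psi:v\in K\}$;
\item[(b)] $\int(v\circ\Psi)P_{g_\xi}(\psi\circ\Psi)\,dv_{g_\xi}=\xi(v,\psi)+O(|\xi|^2)$ for $v,\psi\in K$;
\item[(c)] as $\rho\to0$, we have $\max|\Psi|\to1$, and $\fm_\rho=\Psi_*dv_{g_0}$ converges weakly to $\fm$.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1:} \emph{A nonlocal operator.} Let $N$ be the product of a circle of length $2\pi/m$ and a closed hyperbolic $(n-1)$-manifold. It is locally conformally flat. On functions of the arclength $t$ of the circle, its Paneitz operator is $P=(\partial_t^2+m^2)(\partial_t^2+(m+2)^2)$. With $\theta=mt$, both $\cos\theta$ and $\sin\theta$ lie in $\ker P$. Let $\Pi_1$ be the orthogonal projection onto the constants, and $\Pi_2$ the one onto the complement of these two functions in $\ker P$. For small $\delta>0$, the operator $k_*=m^2(m+2)^2\Pi_1+\delta\Pi_2$ has a positive integral kernel, and $\ker(P-k_*)={\rm span}\{1,\cos\theta,\sin\theta\}$.

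Choose $w(\theta)$ close to $1$ in $C^4$ so that $\fm=\theta_*(w^{q+1}dv_N)$ satisfies \eqref{moments}. Put $(f_0,f_1,f_2)=(w,w\cos\theta,w\sin\theta)$. Let $\Pi_w$ be the projection onto their span, and let $f^0,f^1,f^2$ be the dual basis of the span. Define $k$ by
\[
P-k=(1-\Pi_w)(P-k_*)(1-\Pi_w).
\]
Then $k$ has a smooth symmetric integral kernel, which is uniformly close to that of $k_*$ and hence positive. Also $\ker(P-k)={\rm span}\{f_a\}$. For a small symmetric $3\times3$ matrix $\xi$, put $k_\xi=k-\sum\xi_{ab}f^a\otimes f^b>0$. Thus $(P-k_\xi)f_a=\sum_b\xi_{ab}f^b$.

\medskip\noindent{\bf Step 2:} \emph{The handles.} Choose points $x_i\in N$ at mutual distance at least $10\rho$, grouped in pairs $\{i,i'\}$, such that
\[
c_0\rho^n\sum_i\delta_{(x_i,x_{i'})}\rightharpoonup dv_N\otimes dv_N\qquad\text{as }\rho\to0,
\]
for a constant $c_0$. For instance, take lattices of mesh $C\rho$ in disjoint volume-preserving charts, away from their boundaries. Divide $N$ into cells of equal volume whose diameters tend slowly to zero, and join every two cells by equally many pairs, discarding a vanishing proportion of the points.

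At each $x_i$ take a conformally flat chart $y$, with conformal factor equal to $1$ at $y=0$ and uniformly bounded together with its derivatives. We treat functions as conformal densities, so that $P=\Delta^2$ in these charts, and we write $\phi^{(i)}$ for $\phi$ in the $i$th chart. Define $r_i=r_{i'}=o(\rho)$ by
\[
\gamma r_i^{2m}=c_0\rho^nk_\xi(x_i,x_{i'}).
\]
Remove the balls $\{|y|\leq r_i/2\}$, and identify the annuli $\{r_i/2<|y|<2r_i\}$ at $x_i$ and $x_{i'}$ by $y\mapsto r_i^2y/|y|^2$. This gives $M_\rho$, with a flat conformal structure depending smoothly on $\xi$.

Let $\chi_i=\chi(|y|/\rho)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $\phi$ on $N$ put
\[
\mathcal K_i\phi=\Big(\frac{r_i}{|y|}\Big)^{2m}\phi^{(i')}\Big(\frac{r_i^2y}{|y|^2}\Big),\qquad\mathcal T\phi=\phi+\sum_i\chi_i\mathcal K_i\phi,\qquad k_{\rho,\xi}\phi=-\sum_i[P,\chi_i]\mathcal K_i\phi .
\]
Then $\mathcal T\phi$ is a well-defined density on $M_\rho$. If $\phi$ is biharmonic on all the balls $\{|y|<\rho\}$, then
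\begin{equation}\label{intertwine}
P\mathcal T\phi=(P-k_{\rho,\xi})\phi.
\end{equation}

Every $u\in\ker P$ on $M_\rho$ is of this form. To see it, write $u^{(i)}=h_i+e_i$ on $\{r_i/2<|y|<3\rho\}$, with $h_i$ biharmonic on the ball and $e_i=O(|y|^{4-n})$ biharmonic on $\{|y|>r_i/2\}$. This decomposition is unique, and the Kelvin transform exchanges the two types. So $e_i$ is the Kelvin transform of $h_{i'}$, and $\phi=u-\sum\chi_ie_i$ satisfies $\mathcal T\phi=u$.

\medskip\noindent{\bf Step 3:} \emph{The limit $\rho\to0$.} The functions $\beta_i=-r_i^{2m}[\Delta^2,\chi_i]|y|^{4-n}$ are uniformly bounded and have integral $\gamma r_i^{2m}$. Moreover,
\[
k_{\rho,\xi}\phi=\sum_i\phi(x_{i'})\beta_i+O(\rho)\|\phi\|_{C^3}\quad\text{in }L^\infty(N).
\]
Hence $k_{\rho,\xi}:C^3\to L^\infty$ is uniformly bounded. If $\phi_\rho\to\phi$ in $C^3$ and $\xi_\rho\to\xi$, then $k_{\rho,\xi_\rho}\phi_\rho\rightharpoonup k_\xi\phi$. The same holds for the derivative in $\xi$.

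Let $f^a_\rho$ vanish on the balls $\{|y|\leq2\rho\}$ and equal $c_1f^a$ elsewhere, with the constant $c_1$ chosen so that $f_\rho^a\rightharpoonup f^a$. Fix $r>n$ and consider the map
\[
W^{4,r}(N)\times\R^3\to L^r(N)\times\R^3,\qquad(\phi,\alpha)\mapsto\Big((P-k_{\rho,\xi})\phi-\sum_b\alpha_bf^b_\rho,\ \Big(\int\phi f^b_\rho\Big)_b\Big).
\]
It is Fredholm of index zero, and the limiting map, formed with $k_\xi$ and $f^b$, is injective. Since $W^{4,r}\subset C^3$ is compact, the map is uniformly invertible for small $\rho$. Let $(\phi_a,(\alpha_{ab})_b)$ be the preimage of $(0,(\delta_{ab})_b)$. By the same compactness, $\phi_a\to f_a$ in $C^3$ and $\alpha_{ab}(\xi)\to\xi_{ab}$, uniformly for small $\xi$.

Each $\phi_a$ is biharmonic on the balls $\{|y|<\rho\}$. By \eqref{intertwine}, $\alpha_{ab}=\int_{M_\rho}\mathcal T\phi_b\,P\mathcal T\phi_a$, which is symmetric. Brouwer's theorem therefore gives $\xi_\rho\to0$ with $\alpha(\xi_\rho)=0$. For this parameter, Step 2 shows that the functions $u_a=\mathcal T\phi_a$ form a basis of $\ker P$, and $u_0>0$. Let $g_0$ be the metric in which $u_0=1$, and let $\Psi=(u_1,u_2)/u_0$. This gives (a).

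Each value of $\Psi$ is a convex combination of two values of $(\phi_1,\phi_2)/\phi_0$. The $u_a$ are uniformly bounded and converge to $f_a$ in measure. This gives (c).

Finally, keep the $\phi_a$ fixed and vary $\xi$. By \eqref{intertwine}, the derivative of $\int\mathcal T\phi_b\,P\mathcal T\phi_a$ at $\xi_\rho$ in a direction $\dot\xi$ is $-\int u_b\,\dot k_{\rho,\xi}\phi_a$, which tends to $\dot\xi_{ab}$. Because the $u_a$ lie in the kernel, this derivative does not depend on how they are extended to nearby $\xi$. Extend $g_0$ to a smooth family of metrics in our conformal classes. An affine change of the parameter then gives (b).
\end{proof}

\subsection{An a priori estimate}
The next lemma excludes blow-up wherever the weak limit is positive. It uses the method of moving spheres in integral form, as in \cite{Li,JX}.

\begin{lemma}\label{noblowup}
Let $u_j>0$ be smooth solutions of $\Delta^2u_j=t_ju_j^q$ on $\overline B_2\subset\R^n$, with $t_j>0$. Suppose that $t_j\to0$, that $t_j\int u_j^q\to0$, and that $u_j\to v$ in $L^1$, where $v$ is smooth and positive. Then $u_j\to v$ uniformly on $B_{1/8}$.
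\end{lemma}

\begin{proof}
We drop the index. Let $\Gamma=\gamma^{-1}|x|^{4-n}$ and $f=tu^q1_{B_2}$, and write $u=\Gamma*f+h$. The biharmonic functions $h$ converge to $v$ in $C^1(\overline B_1)$. Fix $\delta<1/4$ with $\delta|\nabla v|<mv/2$ on $\overline B_1$. For $x\in B_{1/2}$ and $r<\delta$, let $y^r$ be the inversion of $y$ in $\partial B_r(x)$. Put $u^r(y)=(r/|y-x|)^{2m}u(y^r)$ and $\Sigma_r=\{r<|y-x|<\delta\}$.

\medskip\noindent{\bf Claim:} For large $j$, if $\bar r<\delta$ and $\bar r^{2m}\sup_{B_{\bar r}(x)}u\leq1$, then $u^r\leq u$ on $\Sigma_r$ for all $r\leq\bar r$.

\medskip
For $y,z$ outside $\overline B_r(x)$, the kernel $G(y,z)=\Gamma(y-z)-(r/|y-x|)^{2m}\Gamma(y^r-z)$ lies between $0$ and $\Gamma(y-z)$. A change of variables gives, on $\Sigma_r$,
\[
u-u^r=\int_{|z-x|>r}G(\cdot,z)\big(f-t(u^r)^q\big)\,dz+h-h^r .
\]
By hypothesis, $(u^r)^q\leq|z-x|^{-n-4}$. Put $\tilde h=h-t\,\Gamma*\big(|\cdot-x|^{-n-4}1_{\{|\cdot-x|>\delta\}}\big)$, which tends to $v$ in $C^1$ uniformly in $x$. Then $|y-x|^m\tilde h$ increases strictly along rays in $B_\delta(x)$, so $\tilde h>\tilde h^r$ on $\Sigma_r$. Consequently
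\[
u^r-u<C_u\int_{\Sigma_r}\Gamma(\cdot-z)(u^r-u)_+\,dz\quad\text{on }\Sigma_r,
\]
with $C_u$ depending only on $\sup u$. If $\{u^r>u\}\cap\Sigma_r$ has small measure, this forces it to be empty, and then $u^r<u$ on $\Sigma_r$. The measure is small when $r$ is small. By the strict inequality, it is also small near any radius for which the claim holds. The claim follows by continuity in $r$.

Suppose that $\sup_{B_{1/4}}u\to\infty$. Let $x_0$ maximize $(\frac12-|x|)^{2m}u$ on $B_{1/2}$, and put $d=\frac12-|x_0|$, $S=u(x_0)$ and $\bar r=\frac12S^{-1/(2m)}$. Then $S\to\infty$, $\bar r=o(d)$, and $u\leq4^mS$ on $B_{d/2}(x_0)$. So the claim applies to every $x\in B_{2\bar r}(x_0)$. Differentiating $u^{\bar r}\leq u$ on $\partial B_{\bar r}(x)$ gives $|\nabla\log u|\leq m/\bar r$ on $B_{\bar r}(x_0)$. Hence $u\geq e^{-m}S$ on this ball. But the mean of $\Gamma*f+h$ over it is at most $C\bar r^{-2m}\|f\|_1+C=o(S)$. So $u$ is bounded on $B_{1/4}$, and $\Gamma*f\to0$ uniformly on $B_{1/8}$.
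\end{proof}

\section{Proof of the nonexistence result}\label{sec:non}

\begin{proof}[Proof of Theorem~\ref{main3}]
Take $\fm$ and $M_\rho$ from Proposition~\ref{manifold}, and $A,v_*,\varphi$ from Lemma~\ref{model}. We identify $v\in K$ with $v\circ\Psi$. Choose $p_\rho\in M_\rho$ with $\Psi(p_\rho)\to o$, and a symmetric form $A'$ with $A'(v_*,\varphi)=1$. For small $t,s$ let
\[
\xi=t(A+sA'),\qquad\jmath=dv_{g_\xi}/dv_{g_0}=1+O(t),\qquad\mathcal P=\jmath P_{g_\xi}.
\]
Integrals and norms on $M_\rho$ refer to $g_0$, for which $\mathcal P$ is self-adjoint. For $t>0$, the equation $H_{g_\xi}=0$ is equivalent, after multiplying the unknown by a constant, to
\begin{equation}\label{teq}
\mathcal Pu=t\jmath u^q .
\end{equation}
We have $\mathcal Pv=O(t)$ in $C^\infty$ for $v\in K$. By duality with the $L^\infty$ elliptic estimate, for small $t$,
\begin{equation}\label{L1}
\|w\|_1\leq C\|h\|_1\qquad\text{whenever }w,h\in L^1,\ w\perp K\text{ and }\mathcal Pw-h\in K .
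\end{equation}
These constants may depend on $\rho$.

\medskip\noindent{\bf Step 1:} \emph{Choice of the metric.} For $v$ near $v_*$, the implicit function theorem gives $w(v)=O(t)$, orthogonal to $K$, such that $u=v+w(v)$ satisfies $\mathcal Pu-t\jmath u^q\in K$. The function
\[
f_{\rho,t,s}(v)=\frac1t\int\Big(\frac12u\mathcal Pu-\frac t{q+1}\jmath u^{q+1}\Big)
\]
has differential $df_{\rho,t,s}(v)\psi=t^{-1}\int\psi(\mathcal Pu-t\jmath u^q)$. It is smooth up to $t=0$, where it equals $\frac12(A+sA')(v,v)-\frac1{q+1}\int v^{q+1}d\fm_\rho$.

Consider the system $df=0$, $\det D^2f=0$ in the unknowns $(v,s)$. In the limit $t=0$, $\rho\to0$, the point $(v_*,0)$ is a nondegenerate solution, by Lemma~\ref{model}(a) and the choice of $A'$. So for small $\rho$ and $0\leq t\leq t_\rho$ there is a solution $(v_{\rho,t},s_{\rho,t})$, at which the Hessian has kernel $\R\varphi_{\rho,t}$. If $t_\rho$ is small enough, then $(v_{\rho,t},s_{\rho,t},\varphi_{\rho,t})\to(v_*,0,\varphi)$ as $\rho\to0$, and the functions converge in $C^4$, uniformly in $t\leq t_\rho$.

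From now on $s=s_{\rho,t}$ and $f=f_{\rho,t,s}$. For $t>0$, the function $v_{\rho,t}+w(v_{\rho,t})$ is a smooth positive solution of \eqref{teq}. So the class of $g_\xi$ contains a metric $g$ with $Q_g=n(n^2-4)/8$ and $\dim\ker L_g=1$.

Let $z=v-v_{\rho,t}$. The distance $d$ from $z$ to $\R\varphi_{\rho,t}$ is at most $C(\|df(v)\|+\|z\|^2)$, and Taylor's formula gives $df(v)\varphi_{\rho,t}\leq-c\|z\|^2+C\|z\|d+C\|z\|^3$. Therefore
\begin{equation}\label{fold}
df(v)\varphi_{\rho,t}\leq C_0\|v-v_{\rho,t}\|\,\|df(v)\|
\end{equation}
on a neighborhood of $v_*$. Neither this neighborhood nor $C_0$ depends on $\rho$ or $t$.

We claim that for some $\rho$ and $t>0$ the theorem holds, with $\mathcal O$ the $g_0$-ball of radius $t$ about $p_\rho$. Suppose not. Then for all small $\rho$ and $t$, equation \eqref{teq} has an unbounded positive solution $u_t$ on the complement of a finite subset of this ball. By Lemma~\ref{extension}, $u_t\in L^q$ solves \eqref{teq} on all of $M_\rho$.

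\medskip\noindent{\bf Step 2:} \emph{All such solutions are close to $v_*$.} Fix $\rho$. Put $\tilde u=u_t/\|u_t\|_1$ and $\lambda=\|u_t\|_1^{q-1}$, so that $\mathcal P\tilde u=t\lambda\jmath\tilde u^q$. Testing with $1\in K$ gives $\lambda\int\tilde u^q\leq C$, and hence $\lambda\leq C$. By \eqref{L1}, the component of $\tilde u$ orthogonal to $K$ is $O(t)$ in $L^1$. So, along a sequence $t\to0$,
\[
\tilde u\to v_\rho\in K\ \text{ in }L^1,\qquad\lambda\to\lambda_\rho,\qquad\lambda\jmath\tilde u^q\,dv_{g_0}\rightharpoonup\lambda_\rho v_\rho^q\,dv_{g_0}+\mu_\rho.
\]
Here $v_\rho\geq0$, $\|v_\rho\|_1=1$, and $\mu_\rho\geq0$ by Fatou's lemma. Apply Lemma~\ref{noblowup} in conformally flat charts, which depend smoothly on $\xi$. It shows that $\tilde u\to v_\rho$ locally uniformly on $\{v_\rho>0\}\setminus\{p_\rho\}$. Thus $\mu_\rho$ is supported in $\{v_\rho=0\}\cup\{p_\rho\}$. Testing the equation with $\psi\in K$ and dividing by $t$ gives
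\[
(A+s_{\rho,0}A')(v_\rho,\psi)=\lambda_\rho\int v_\rho^q\psi\,d\fm_\rho+\int\psi\,d\mu_\rho.
\]

Now let $\rho\to0$. By Proposition~\ref{manifold}(c), $v_\rho$ stays bounded and away from $0$ in $K$. The choice $\psi=1$ bounds $\lambda_\rho$ and the mass of $\mu_\rho$. Every limit of $(v_\rho,\lambda_\rho,\Psi_*\mu_\rho)$ satisfies the hypotheses of Lemma~\ref{model}(b). Hence $\bar v_\rho=\lambda_\rho^{1/(q-1)}v_\rho\to v_*$. In particular, for small $\rho$ the function $\bar v_\rho$ is positive on $M_\rho$, and $u_t\to\bar v_\rho$ in $L^1$ and locally uniformly away from $p_\rho$.

\medskip\noindent{\bf Step 3:} \emph{The contradiction.} Fix a small $\rho$, and write $u_t=v+w$ with $v\in K$ and $w\perp K$. Let $R=2\max_{\mathbb D}v_*$, and write
\[
u_t^q=\min\{u_t,R\}^q+\nu.
\]
Then $\nu\geq0$, and $\nu\not\equiv0$ because $u_t$ is unbounded. By Step 2, the support of $\nu$ shrinks to $p_\rho$ as $t\to0$. The truncated power is globally Lipschitz. So, subtracting the equations for $w$ and $w(v)$ and using \eqref{L1}, we get
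\[
\|w-w(v)\|_1\leq Ct\big(\|w-w(v)\|_1+\|\nu\|_1\big),\qquad\text{hence}\qquad\|w-w(v)\|_1\leq Ct\|\nu\|_1 .
\]
Testing \eqref{teq} with $\psi\in K$ now gives, as $t\to0$,
\[
df(v)\psi=\int\jmath\nu\psi+O(t\|\nu\|_1)=\|\nu\|_1\big(\psi(p_\rho)+o(1)\big).
\]
Insert this in \eqref{fold}, divide by $\|\nu\|_1$, and let $t\to0$. We obtain
\[
\varphi_{\rho,0}(p_\rho)\leq C\|\bar v_\rho-v_{\rho,0}\|,
\]
with $C$ independent of $\rho$. As $\rho\to0$, the left side tends to $\varphi(o)>0$ and the right side tends to $0$. This contradiction proves the theorem.
\end{proof}

\end{document}
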